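# Thin-Wall Charge-Swapping Q-balls with Unbounded Lifetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charge-swapping Q-balls (CSQs) and their lifetimes are known from lattice simulations and collective-coordinate models. We prove that the $U(1)$ scalar theory with the sextic potential has CSQs of every multipole, in both 2+1D and 3+1D, that swap an arbitrarily large charge an arbitrarily large number of times, provided the sextic coupling is large enough. These CSQs are standing Goldstone waves inside a thin-wall oscillon. Their charge densities are Neumann eigenfunctions of a ball, and their swapping periods are given in closed form. A CSQ whose radius is $R$ wall thicknesses completes at least $R^b$ swaps, for any $b<1/2$. In 2+1D, the angular amplitude of the wave need not be small.

## 1 Introduction and summary

A complex scalar field with an attractive self-interaction supports Q-balls, localized solutions that are stabilized by their Noether charge [1, 2]. The same theories have composite states whose energy density is nearly spherical, while their charge density is multipolar and reverses its sign periodically. These charge-swapping Q-balls (CSQs) were discovered in [3], where the swapping was explained as a beat between the two real components of the field. See [4] for a review.

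Since a neutral CSQ is not protected by its charge, the main question is how long it lives. Xie, Saffin and Zhou [5] measured this on the lattice for the potential $|\phi|^2-|\phi|^4+g|\phi|^6$. At $g=1/2$, they found a long plateau with a steady swapping period, followed by a rapid decay to an oscillon. The lifetime grew quickly with $g$ in the range simulated, and was much shorter in 3+1D, especially for the higher multipoles. For a logarithmic potential, simulations have since given lower bounds of $2.5\times10^7/m$ in 2+1D and $4.6\times10^5/m$ in 3+1D [6]. Alonso-Izquierdo et al. [7] argued, from 1+1D simulations and a model with two collective coordinates, that a CSQ is an oscillon carrying a charged excitation. To our knowledge, no lifetime bound has been derived from the field equation, and it has been unknown whether the number of swaps is bounded.

In this paper, we show that it is unbounded in the model of [5]. At large $g$, an oscillon can have a flat interior and a thin wall [8]. The field inside oscillates along a line in the complex plane, and the angle $\theta$ of this line is a Goldstone mode. We prove that $\theta$ can form a long-lived standing wave with Neumann conditions at the wall. For a wall of radius $r_0$, the charge density and swapping period are, to leading order,

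$$
\rho=40\,\dot\theta,\qquad T_{\rm swap}=\frac{2\pi r_0}{c_s k},\qquad c_s=\sqrt{\frac{3}{200g}}, \tag{1.1}
$$

where $k^2$ is a Neumann eigenvalue of the unit ball. The swapping continues for at least $R^b$ periods, where $R=r_0/\sqrt g$ is large and $b<1/2$ is arbitrary. This holds for every multipole, in 3+1D as well as in 2+1D, and for an open set of initial data. The wall and the radiation are fully dynamical, and no non-resonance assumption is made.

The result is asymptotic. It requires $g$ to exceed a threshold that depends on $R$, and we do not compute this threshold. It therefore gives no bound at $g=1/2$, does not establish the exponential fit in $g$ of [5], and does not describe the final decay.

Several ingredients come from earlier work. The excited-oscillon picture is that of [3, 7], and linearly and circularly polarized oscillons were studied in [9]. Cavity modes of large real oscillons appear in [10], and density modes of superfluid droplets in [11]. The nonrelativistic limit is standard [12]. Our proof uses the modulated energy method [13], in a regime related to the linear wave limit of [14]. We control the wall with the Modica–Mortola bound [15], the Fusco–Julin inequality [16] and a comparison vector field of the kind used in [17]. The idea that a small isoperimetric deficit gives Poincaré and trace inequalities is from [18].

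Section 2 introduces the model and states the theorem, and Section 3 proves it. Section 4 applies it to the dipole, quadrupole and octupole CSQs. Appendix A treats regularity and the large $g$ limit.

## 2 Model and setup

In the dimensionless units of [5], the field $\phi=\phi_1+i\phi_2$ in $d=2$ or $3$ spatial dimensions obeys

$$
\ddot\phi-\nabla^2\phi+\phi-2|\phi|^2\phi+3g|\phi|^4\phi=0. \tag{2.1}
$$

Its energy and charge densities are

$$
\mathcal H=|\dot\phi|^2+|\nabla\phi|^2+|\phi|^2-|\phi|^4+g|\phi|^6,\qquad \rho=2(\phi_1\dot\phi_2-\dot\phi_1\phi_2),
$$

and $E$ denotes the total energy.

### 2.1 Envelope equation

For large $g$, we introduce slow variables and a two-component complex envelope $\psi$,

$$
X=\frac{x}{\sqrt g},\qquad T=\frac{t}{2g},\qquad \phi_i\simeq\sqrt{\frac2g}\;{\rm Re}\,(\psi_ie^{-it}).
$$

From here on, gradients and integrals refer to $X$ unless stated otherwise. With the Pauli matrices $\sigma_i$, define

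$$
n=\psi^\dagger\psi,\qquad n\,e_i=\psi^\dagger\sigma_i\psi,\qquad s=n\,e_2 ,
$$

so that $\mathbf e$ is a unit vector. We have $g|\phi|^2\simeq n+{\rm Re}(\psi^T\psi\,e^{-2it})$ and $|\psi^T\psi|^2=n^2-s^2$. Averaging the interaction over $t$ therefore gives

$$
i\psi_T=-\nabla^2\psi+W_n\psi+W_s\,\sigma_2\psi,\qquad W=-\tfrac32n^2+\tfrac52n^3+\tfrac12(1-3n)s^2 , \tag{2.2}
$$

where subscripts on $W$ denote derivatives. The following statement, proved in Appendix A.2, makes the averaging precise.

**Lemma.** *Let $\psi\in C([0,T_1];H^2)$ solve (2.2), and let $\phi$ solve (2.1) with*

$$
\phi_i(0)=\sqrt{2/g}\;{\rm Re}\,\psi_i(0),\qquad \dot\phi_i(0)=\sqrt{2/g}\;{\rm Im}\,\psi_i(0). \tag{2.3}
$$

*For large $g$, $\phi$ exists for $0\le t\le2gT_1$. As $g\to\infty$, $g\rho\to2s$ and $g\mathcal H\to2n$ in $L^1(\mathrm d^dX)$, uniformly on this interval.*

Set

$$
n_0=\tfrac3{10},\qquad \mu=\tfrac9{40},\qquad \gamma=1-3n_0=\tfrac1{10},\qquad U(n)=\tfrac52\,n(n-n_0)^2 .
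$$

Eq. (2.2) conserves $N=\int n$ and

$$
H=\int\left(|\nabla\psi|^2+W+\mu n\right)=\int\left(|\nabla\psi|^2+U(n)+\tfrac12(1-3n)s^2\right).
$$

With $j=2\,{\rm Im}(\psi^\dagger\nabla\psi)$ and $\hat{\mathbf c}=(0,1,0)$, it also implies

$$
n_T+\nabla\cdot j=0,\qquad (n\mathbf e)_T+\nabla\cdot\left(\mathbf e\,j-n\,\mathbf e\times\nabla\mathbf e\right)=2nW_s\,\hat{\mathbf c}\times\mathbf e . \tag{2.4}
$$

In particular, the charge current is

$$
j_s=2\,{\rm Im}(\psi^\dagger\sigma_2\nabla\psi)=e_2\,j-n(e_3\nabla e_1-e_1\nabla e_3),\qquad s_T+\nabla\cdot j_s=0 .
$$

We will use three functionals:

- $\Gamma[\psi]=\int\left(|\nabla\psi|^2-|\nabla\sqrt n|^2\right)=\frac14\int\left(n|\nabla\mathbf e|^2+|j|^2/n\right)$, the gradient energy of the angles;
- $F[p]=\int\left(|\nabla p|^2+U(p^2)\right)$, the wall energy of a real profile $p$, whose infimum at $\int p^2=N$ is called $F_N$;
- $\delta F=F[\sqrt n]-F_N\ge0$, the excess wall energy of $\psi$.

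### 2.2 Thin-wall CSQs

The zeros of $U$ allow a droplet with $n\simeq n_0$ inside the ball $B=\{r<R\}$, where $r=|X|$, and $n\simeq0$ outside. To see which waves to expect, take $\mathbf e\simeq(\sin2\theta,\,s/n_0,\,\cos2\theta)$ in the interior. For long waves, (2.4) reduces to $s_T=2n_0\nabla^2\theta$ and $\theta_T=\gamma s$. The charge cannot flow through the wall, which suggests a Neumann condition on $\theta$.

Accordingly, let $Y$ be a real spherical harmonic of degree $\ell\ge1$ that is odd under the reflection $X\mapsto\bar X$ of the last coordinate. Define on all of $\mathbb R^d$

$$
u(X)\propto r^{1-d/2}J_{\ell+d/2-1}(kr/R)\,Y(X/r),\qquad \max|u|=1,
$$

with $k>0$ chosen so that $\partial_ru=0$ at $r=R$. Writing $q=k/R$, we have

$$
\nabla^2u=-q^2u,\qquad |\nabla^mu|\le C_mR^{-m},\qquad |\partial_ru|\le\frac CR\min\left(1,\frac{|r-R|}R\right). \tag{2.5}
$$

The standing wave of angular amplitude $a$ is

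$$
\Theta=a\,u\cos\Omega T,\qquad \Omega^2=2\gamma n_0q^2 .
$$

Its energy is of order

$$
A=a^2R^{d-2}.
$$

We measure the distance from this wave by

$$
\mathcal D(T)=\Gamma[\tilde\psi]+\delta F+\int(s-s_*)^2,\qquad \tilde\psi=e^{i\Theta\sigma_2}\psi,\qquad s_*=\frac{n\,\Theta_T}{\gamma n_0}.
$$

The rotation to $\tilde\psi$ preserves $n$ and $s$. The rotated unit vector $\tilde{\mathbf e}$ satisfies $e_3+ie_1=e^{2i\Theta}(\tilde e_3+i\tilde e_1)$.

We call a Schwartz function $\psi(0)$ *admissible* if $N=n_0|B|$, $\mathcal D(0)\le AR^{-1/2}$, and

$$
\psi(\bar X)=\sigma_3\psi(X),\qquad \psi(-X)=\sigma_3^{\,\ell}\,\psi(X). \tag{2.6}
$$

These symmetries are preserved by (2.2). For an example, take $\tilde\psi(0)=(f,0)$, where $f$ is real, radial, smooth and compactly supported, with $\int f^2=N$ and $F[f]\le F_N+AR^{-1/2}$. Such an $f$ exists by rearrangement and approximation. The corresponding data (2.3) are

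$$
\phi(0)=\sqrt{2/g}\;f\,e^{iau},\qquad \dot\phi(0)=0 .
$$

In the original variables, the radius is $r_0=\sqrt g\,R$. The swapping frequency is $\omega=\Omega/(2g)=c_sk/r_0$, so $T_{\rm swap}=2\pi/\omega$ is given by (1.1).

**Theorem.** *Fix $d\in\{2,3\}$, a mode $(\ell,Y,k)$, $a_0\ge1$ and $0<b<1/2$, and put $\delta=(1-2b)/4$. There are constants $R_0$ and $C$ with the following property. Let*

$$
R\ge R_0,\qquad R^{-1/2}\le a\le a_0R^{1-d/2},
$$

*and let $\psi(0)$ be admissible. For all sufficiently large $g$, the solution of (2.1) with data (2.3) satisfies, throughout $0\le t\le R^b\,T_{\rm swap}$,*

$$
\int\left|\rho-\rho_*\sin\omega t\right|\mathrm d^dx\le CR^{-\delta}\int|\rho_*|\,\mathrm d^dx,\qquad \rho_*=-40\,a\,\omega\,u\,\mathbf 1_B , \tag{2.7}
$$

$$
\int\Big|\mathcal H-\frac{3}{5g}\mathbf 1_B\Big|\,\mathrm d^dx\le CR^{-1/2}E . \tag{2.8}
$$

*The same bounds hold, without any symmetry assumption, in a neighborhood of these data. In the $H^2(\mathrm d^dX)$ norms of $\sqrt g\,\phi(0)$ and $\sqrt g\,\dot\phi(0)$, the size of this neighborhood is independent of $g$.*

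Thus the energy density stays close to that of a uniform ball, while a multipolar charge density oscillates inside it with nearly constant amplitude and phase.

## 3 Lifetimes of thin-wall CSQs

We now prove the theorem. The symbols $\lesssim$ and $O(\cdot)$ hide constants that depend only on $d$, the mode, $a_0$ and $b$. Note that

$$
R^{d-3}\le A\le a_0^2,\qquad |\nabla\Theta|+|\Theta_T|\lesssim a/R .
$$

We work with the envelope equation on a time interval on which $\psi$ is smooth and

$$
\mathcal D(T)\le AR^{-\delta}. \tag{3.1}
$$

This holds strictly at $T=0$. We will show in five steps that it implies the stronger bound $\mathcal D\lesssim AR^{-2\delta}$ up to the time $T_1=2\pi R^b/\Omega$.

Two elementary bounds on $F_N$ will be needed:

$$
F_N\le\sigma|\partial B|+CR^{d-2},\qquad F_{N-m}\ge F_N-\frac{Cm}{R}\quad(0\le m<N), \tag{3.2}
$$

where $\sigma=n_0\sqrt\mu/2$ is the wall tension. For the first, use $p^2=n_0/(1+e^{2\sqrt\mu(r-R')})$, which satisfies $|\nabla p|^2=U(p^2)$, and choose $R'=R+O(1)$ to give the correct $N$. For the second, dilate a profile with $\int p^2=\lambda N$ by the factor $\lambda^{-1/d}\geq1$. This increases $F$ by at most a factor $1/\lambda$, so $F_{\lambda N}\ge\lambda F_N$, and $F_N/N\lesssim1/R$.

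In particular, (3.1) gives

$$
\int n(n-n_0)^2\lesssim R^{d-1}. \tag{3.3}
$$

**(1) Bounds on the charge density**

The coefficient of $s^2$ in $H$ is negative for $n>1/3$, so we first control the regions of high density. Let $n_1=0.31$, $n_2=0.305$, $v=(\sqrt n-\sqrt{n_2})_+$ and $m=\int(n-n_2)_+$. Compare $n$ with $\min(n,n_2)$. Since $U$ is convex above $n_0$, (3.2) gives

$$
\delta F\ge\int|\nabla v|^2+\left(U'(n_2)-C/R\right)m\gtrsim\|v\|_{H^1}^2 .
$$

The Sobolev inequality then yields

$$
\int_{n>n_1}n^3\lesssim\int v^6\lesssim(\delta F)^3. \tag{3.4}
$$

As $\int n^2\lesssim R^d$, we have $\int s_*^2\lesssim A$ and hence $\int s^2\lesssim A$. Since $|s|\le n$, (3.4) also gives $\int ns^2\lesssim A$.

For the regions of low density, define

$$
\psi_\pm=\frac{\tilde\psi_1\mp i\tilde\psi_2}{\sqrt2},\qquad P=\frac{|\psi_+|+|\psi_-|}{\sqrt2},\qquad S=\frac{|\psi_+|-|\psi_-|}{\sqrt2}.
$$

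Then $n=P^2+S^2$, $s=2PS$, $|S|\le P$ and $|\nabla\tilde\psi|^2\ge|\nabla P|^2$. Expanding the polynomial $U$ gives

$$
U(n)\ge U(P^2)+\mu S^2-\tfrac98s^2 .
$$

Integrating, and applying (3.2) to $P$ with $m=\int S^2$, we find

$$
\left(\mu-C/R\right)\int S^2\le\mathcal D+\tfrac98\int s^2\lesssim A .
$$

Now $s^2/n\le4S^2$, and undoing the rotation by $\Theta$ costs $\int n|\nabla\Theta|^2\lesssim A$. We conclude that

$$
\int s^2\Big(\frac1n+n\Big)\lesssim A,\qquad \Gamma[\psi]\lesssim A . \tag{3.5}
$$

**(2) Shape of the wall**

Put $w=n/n_0$. Let $\mathcal P(\lambda)$ and $\mathcal V(\lambda)$ be the perimeter and volume of $\{w>\lambda\}$, and let $\mathrm d\pi=2(1-\lambda)\,\mathrm d\lambda$ on $[0,1]$. Where $w<1$,

$$
|\nabla\sqrt n|^2+U\ge2\sqrt U\,|\nabla\sqrt n|=2\sigma(1-w)|\nabla w| .
$$

By the coarea formula,

$$
F[\sqrt n]\ge\sigma\int\mathcal P\,\mathrm d\pi+F_+,\qquad F_+=\int_{w>1}U .
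$$

The missing volume $L(\lambda)=(|B|-\mathcal V(\lambda))_+$ is at most $\int_{w\le\lambda}w+\int(w-1)_+$, because $\int w=|B|$. Therefore

$$
\int L\,\mathrm d\pi\le\int_{w<1}w(1-w)^2+\int(w-1)_+\lesssim R^{d-1}+R^{d/2}F_+^{1/2}.
$$

The isoperimetric inequality shows that $\mathcal P-|\partial B|+dL/R\ge0$. Using (3.2) and $\delta F\lesssim1$, we obtain

$$
\sigma\int\Big(\mathcal P-|\partial B|+\frac{dL}R\Big)\mathrm d\pi+F_+\lesssim R^{d-2}+R^{d/2-1}F_+^{1/2}.
$$

Hence both terms on the left are $O(R^{d-2})$, and $\int L\,\mathrm d\pi\lesssim R^{d-1}$. At each time, we can therefore choose a regular value $\lambda\in(\frac13,\frac23)$ such that $G=\{w>\lambda\}$ satisfies

$$
|\partial G|\le|\partial B|+CR^{d-2},\qquad \big||G|-|B|\big|\lesssim R^{d-1}. \tag{3.6}
$$

The upper bound on $|G|$ follows from the perimeter bound. The isoperimetric deficit of $G$, meaning its perimeter minus that of a ball of equal volume, is $O(R^{d-2})$. From the form of $U$ and (3.3), we also have

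$$
n+n^3\lesssim\mathbf 1_G+U(n),\qquad \int\frac{(n-n_0\mathbf 1_G)^2}{n}\lesssim R^{d-1}. \tag{3.7}
$$

We now use Theorem 1.1 of [16]. It implies that for any set of finite perimeter and volume, with outer normal $\nu$, there is a point $y$ such that the boundary integral of $1-\nu\cdot\hat n_y$ is at most a dimensional constant times the deficit. Here $\hat n_y=(X-y)/|X-y|$.

By (2.6), $G=-G$, so the same bound holds for the point $-y$. The radial unit vector $\hat X$ is a combination of $\hat n_y$ and $\hat n_{-y}$ with nonnegative coefficients whose sum is at least one. Consequently

$$
1-\nu\cdot\hat X\le2(1-\nu\cdot\hat n_y)+2(1-\nu\cdot\hat n_{-y}),
$$

and $\int_{\partial G}(1-\nu\cdot\hat X)\lesssim R^{d-2}$. The divergence theorem and (3.6) then give

$$
(d-1)\int_{G\triangle B}\Big|\frac1r-\frac1R\Big|=|\partial B|-\int_{\partial G}\nu\cdot\hat X+\frac{d-1}R\left(|G|-|B|\right)\lesssim R^{d-2}. \tag{3.8}
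$$

Splitting the symmetric difference at $|r-R|=R^{1/2}$ shows that $|G\triangle B|\lesssim R^{d-1/2}$. Together with (3.3), (3.7) and Cauchy–Schwarz, this gives

$$
\int|n-n_0\mathbf 1_B|+\int|n^2-n_0^2\mathbf 1_B|\lesssim R^{d-1/2}. \tag{3.9}
$$

We also need the Neumann condition to hold approximately on the actual wall $\partial G$. Consider

$$
\xi=\frac{2RX}{r^2+R^2},\qquad 1-|\xi|=\frac{(r-R)^2}{r^2+R^2},\qquad \Big|\nabla\cdot\xi-\frac{d-1}R\Big|\lesssim\Big|\frac1r-\frac1R\Big| .
$$

By (3.6) and (3.8), $\int_G\nabla\cdot\xi=\int_B\nabla\cdot\xi+O(R^{d-2})=|\partial B|+O(R^{d-2})$. Both $\frac12|\nu-\xi|^2$ and $1-|\xi|$ are bounded by $1-\nu\cdot\xi$. Writing $\partial_\nu u=(\nu-\xi)\cdot\nabla u+\xi\cdot\nabla u$ and using (2.5), we arrive at

$$
\int_{\partial G}(1-\nu\cdot\xi)\lesssim R^{d-2},\qquad \int_{\partial G}(\partial_\nu u)^2\lesssim R^{d-4}. \tag{3.10}
$$

**(3) Polarization inside the wall**

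On $G$ we have $n>n_0/3$, so $\int_G|\nabla\tilde{\mathbf e}|^2\lesssim\mathcal D$. For $\lambda>0$, let $G_\lambda=G\cap\{\tilde e_1>\lambda\}$, and let $\Pi(\lambda)$ be the area of the level set $\{\tilde e_1=\lambda\}$ inside $G$. The function $\tilde e_1$ is odd under $X\mapsto\bar X$, so $|G_\lambda|\le|G|/2$.

For almost every $\lambda$, the perimeters of $G_\lambda$ and $G\setminus G_\lambda$ add up to at most $|\partial G|+2\Pi(\lambda)$. Apply the isoperimetric inequality to both pieces. Since the deficit of $G$ is $O(R^{d-2})$, this gives

$$
|G_\lambda|^{1-1/d}\lesssim\Pi(\lambda)+R^{d-2}. \tag{3.11}
$$

Hence $|G_\lambda|\lesssim R\,\Pi(\lambda)+R^{d-1}$. Multiplying by $\lambda$ and integrating over $(0,1)$, we get

$$
\int_G\tilde e_1^2\lesssim R\int_G|\tilde e_1||\nabla\tilde e_1|+R^{d-1}.
$$

This proves the first of the bounds

$$
\int_G\tilde e_1^2\lesssim AR^2,\qquad \int_{\partial G}\tilde e_1^2\lesssim AR . \tag{3.12}
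$$

The second follows from the first and (3.10), because

$$
\int_{\partial G}\tilde e_1^2\le\int_G\nabla\cdot(\tilde e_1^2\,\xi)+\int_{\partial G}(1-\nu\cdot\xi).
$$

Next, let $Z$ be the set where $|\tilde e_1|>\frac12$ or $|e_2|>\frac12$. We claim that

$$
\int_Z(n+n^3)\lesssim R^{d-1}. \tag{3.13}
$$

By (3.3) and (3.7), it is enough to bound $|Z\cap G|$. The part where $|e_2|>\frac12$ has volume $O(A)$, by (3.5). For $d=3$, the remaining part has volume $O(R^2)$, by (3.12).

For $d=2$, integrate (3.11) between two levels $\lambda<\lambda'$ and use (3.1):

$$
(\lambda'-\lambda)\,|G_{\lambda'}|^{1/2}\lesssim R^{-\delta/2}|G_\lambda|^{1/2}+1 .
$$

Start from $|G_{1/4}|\lesssim R^2$ and take $\lceil2/\delta\rceil$ equal steps up to $\lambda=\frac12$. The result is $|G_{1/2}|\lesssim1$, which proves (3.13).

**(4) Swapping dynamics**

The angle of $\psi$ need not be globally defined, so we use a smooth substitute. Let

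$$
\Phi(\mathbf e)=\chi(e_1)\,\chi(e_2)\arctan(e_1/e_3),
$$

where $\chi$ is an even smooth cutoff that equals one on $[-\frac12,\frac12]$ and is supported in $(-\frac35,\frac35)$. Then $\Phi$ is smooth on the sphere and $|\Phi|\lesssim|e_1|$. Below, $\Phi$ is always evaluated at $\tilde{\mathbf e}$. With $\mathcal L=e_3\partial_{e_1}-e_1\partial_{e_3}$, we have $\mathcal L\Phi=1$ outside $Z$.

Define the charge and angle moments

$$
\mathcal S=\int s\,u,\qquad \mathcal Y=\int n\,\Phi\,u+2n_0\int_B\Theta\,u .
$$

We will show that they form an approximate harmonic oscillator:

$$
\mathcal S'=-q^2\mathcal Y+O(aR^{d-5/2}),\qquad \mathcal Y'=2\gamma n_0\,\mathcal S+O(aR^{d-3/2}). \tag{3.14}
$$

Charge conservation gives $\mathcal S'=\int j_s\cdot\nabla u$. Outside $Z$,

$$
e_3\nabla e_1-e_1\nabla e_3=(1-e_2^2)\,\nabla(2\Theta+\Phi).
$$

Therefore, everywhere,

$$
\left|j_s+n\nabla(2\Theta+\Phi)\right|\lesssim\left(|e_2|+\mathbf 1_Z\right)\left(|j|+n|\nabla\tilde{\mathbf e}|+n|\nabla\Theta|\right).
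$$

By Cauchy–Schwarz, (3.5) and (3.13), the right side has integral $O(R^{(d-1)/2}A^{1/2})=O(aR^{d-3/2})$. Its contribution to $\mathcal S'$ is thus $O(aR^{d-5/2})$.

For the two main terms, (3.9) and (3.7) respectively give

$$
\int n\nabla\Theta\cdot\nabla u=n_0q^2\int_B\Theta u+O(aR^{d-5/2}),
$$

$$
\int n\nabla\Phi\cdot\nabla u=n_0q^2\int_G\Phi u+n_0\int_{\partial G}\Phi\,\partial_\nu u+O(aR^{d-5/2}).
$$

By (3.10) and (3.12), the boundary term is $O\big((AR)^{1/2}R^{d/2-2}\big)=O(aR^{d-5/2})$. Also, (3.7) and (3.12) give $\int n\Phi^2\lesssim AR^2$, and therefore

$$
\Big|\int(n-n_0\mathbf 1_G)\,\Phi u\Big|\lesssim R^{(d-1)/2}(AR^2)^{1/2}=aR^{d-1/2}.
$$

This proves the first equation in (3.14).

For the second, regard $h=u\Phi$ as a smooth function of $(\mathbf e,X,T)$. Eq. (2.4) and an integration by parts give

$$
\frac{\mathrm d}{\mathrm dT}\int nh=2\int n(W_s-\Theta_T)\,u\,\mathcal L\Phi+\int j\cdot\partial_Xh-\int n(\mathbf e\times\nabla\mathbf e)\cdot\nabla(\partial_{\mathbf e}h).
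$$

To justify this at the zeros of $\psi$, insert a cutoff at small $n$ and remove it by dominated convergence. The explicit derivatives $\partial_Xh$ and $\partial_X\partial_{\mathbf e}h$ are $O(1/R)$. The last two integrals are therefore bounded by a constant times

$$
\Gamma[\psi]+R^{-1}\left(N\,\Gamma[\psi]\right)^{1/2}\lesssim aR^{d-2}.
$$

In the first integral, we make three replacements.

- Replacing $\mathcal L\Phi$ by one costs $\int_Z n\left(|s|(1+n)+a/R\right)\lesssim aR^{d-3/2}$, by (3.5) and (3.13).
- Replacing $nW_s=n(1-3n)s$ by $\gamma n_0s$ costs $\int|s||n-n_0|(1+n)\lesssim aR^{d-3/2}$, by (3.3) and (3.5).
- Replacing $n\Theta_T$ by $n_0\mathbf 1_B\Theta_T$ costs $O(aR^{d-3/2})$, by (3.9).

What remains is $2\gamma n_0\mathcal S-2n_0\int_B\Theta_Tu$. Its second term cancels against the derivative of the second term of $\mathcal Y$. This completes the proof of (3.14).

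**(5) Energy balance**

Define the modulated energy

$$
K=\Gamma[\tilde\psi]+\delta F+\int\left[\tfrac12(1-3n)s^2-s\,\Theta_T\right]+\frac1{2\gamma}\int_B\Theta_T^2 .
$$

Since $\Theta_T(0)=0$, we have $K(0)\le\mathcal D(0)\le AR^{-1/2}$. We will show that $K$ controls $\mathcal D$, and that $K$ changes slowly.

Completing the square gives

$$
K=\Gamma[\tilde\psi]+\delta F+\frac\gamma2\int(s-s_*)^2-\frac32\int(n-n_0)s^2+\int s\Theta_T\Big(\frac n{n_0}-1\Big)+\frac1{2\gamma}\int\Theta_T^2\Big(\mathbf 1_B-\frac{n^2}{n_0^2}\Big).
$$

The last two integrals are $O(AR^{-1/2})$, by (3.3), (3.5) and (3.9). For the negative term, use $s^2\le2(s-s_*)^2+2s_*^2$ where $n_0<n\le n_1$, and use (3.4) where $n>n_1$. This gives

$$
\frac32\int(n-n_0)s^2\le\frac3{100}\int(s-s_*)^2+CAR^{-1/2}+C(\delta F)^3 .
$$

Now $\gamma/2=5/100$, and $\delta F$ is small by (3.1). For large $R$, we therefore have

$$
K\ge\frac{\mathcal D}{50}-CAR^{-1/2}. \tag{3.15}
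$$

On the other hand, $|\nabla\tilde\psi|^2=|\nabla\psi|^2+j_s\cdot\nabla\Theta+n|\nabla\Theta|^2$, so

$$
K=H-F_N+a\,\mathcal S'\cos\Omega T+a\,\Omega\,\mathcal S\sin\Omega T+\int n|\nabla\Theta|^2+\frac1{2\gamma}\int_B\Theta_T^2 .
$$

By (3.9) and the choice of $\Omega$, the last two terms add up to the constant $n_0a^2q^2\int_Bu^2$, up to $O(AR^{-1/2})$. Using conservation of $H$ and (3.14), we get

$$
K={\rm const}+aI+O(AR^{-1/2}),\qquad I=-q^2\mathcal Y\cos\Omega T+\Omega\,\mathcal S\sin\Omega T .
$$

Because $\Omega^2=2\gamma n_0q^2$,

$$
I'=-q^2\left(\mathcal Y'-2\gamma n_0\mathcal S\right)\cos\Omega T+\Omega\left(\mathcal S'+q^2\mathcal Y\right)\sin\Omega T=O(aR^{d-7/2}).
$$

Combining this with (3.15), we obtain

$$
\mathcal D(T)\lesssim AR^{-1/2}\Big(1+\frac TR\Big)\lesssim AR^{-2\delta}\qquad{\rm for}\quad T\le T_1 . \tag{3.16}
$$

For large $R$, this strictly improves (3.1). The function $\mathcal D(T)$ is continuous, and Appendix A.1 shows that $\psi$ stays smooth as long as (3.1) holds. Hence (3.16) holds on all of $[0,T_1]$.

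It remains to return to $\phi$. Inside $B$, (3.9) and (3.16) give

$$
\int_B\Big|s-\frac{\Theta_T}\gamma\Big|\lesssim R^{d/2}\mathcal D^{1/2}+aR^{d-3/2}\lesssim aR^{d-1-\delta}.
$$

Outside $B$, (3.5) and (3.9) give

$$
\int_{B^c}|s|\le\Big(\int\frac{s^2}n\Big)^{1/2}\Big(\int_{B^c}n\Big)^{1/2}\lesssim aR^{d-1-1/4}.
$$

Here $\delta<1/4$, $\,2\Theta_T\mathbf 1_B/(g\gamma)=\rho_*\sin\omega t$, and $g\int|\rho_*|\,\mathrm d^dX$ is a fixed multiple of $aR^{d-1}$. With $R$ and the data fixed, the Lemma converts these two estimates into (2.7) for all large $g$. It converts (3.9) into (2.8). The statement about nearby data follows from (A.2) below. This proves the theorem. $\square$

## 4 Multipole CSQs in 2+1D and 3+1D

For each $\ell$, choose the smallest $k$, so that $u$ has no radial node inside $B$. Let $Q_s$ be the charge in a sector $\Sigma$ on which $Y>0$. For the dipole, this is a half space. Eq. (2.7) gives

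$$
Q_s(t)=-Q_0\left[\sin\omega t+O(R^{-\delta})\right],\qquad Q_0=2\sqrt6\,k\,a\,g^{d/2-1}R^{d-1}\cdot\frac1{R^d}\int_{\Sigma\cap B}u . \tag{4.1}
$$

The last factor does not depend on $R$. The sign changes of $Q_s$ occur within $O(R^{-\delta})T_{\rm swap}$ of the multiples of $T_{\rm swap}/2$. The lifetime $\tau$, understood as the duration of steady swapping as in [5], therefore satisfies

$$
\tau\ge R^b\,T_{\rm swap}.
$$

Both $Q_0$ and $R^b$ grow without bound with $R$, which gives the following consequence.

**Corollary.** *Fix $d\in\{2,3\}$, a multipole $\ell\ge1$, and any numbers $M$ and $Q$. For every sufficiently large $g$, Eq. (2.1) has a neutral CSQ of this multipole that completes at least $M$ swapping periods, with a charge amplitude of at least $Q$ in each lobe.*

For the angular patterns simulated in [5], the values of $k$ are the following standard zeros of derivatives of Bessel functions.

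| | dipole | quadrupole | octupole |
|---|---|---|---|
| 2+1D | $\sin\vartheta$: $1.841$ | $\sin2\vartheta$: $3.054$ | $\sin4\vartheta$: $5.318$ |
| 3+1D | $z$: $2.082$ | $xz$: $3.342$ | $xyz$: $4.514$ |

In 2+1D, the amplitude $a$ can be any fixed positive number, so the axis of oscillation may swing through several full turns. To leading order, the period is independent of $a$. Using $E\simeq3\pi R^2/5$, we find

$$
T_{\rm swap}\simeq\frac{20\,g}{3k}\sqrt{10\pi E},\qquad \tau\gtrsim g\,E^{(1+b)/2}. \tag{4.2}
$$

The CSQs of [5] at $g=1/2$ are small objects outside the range of the theorem. Their swapping period does increase with $g$, as in (4.2). Their quadrupole and octupole have about twice the energy of the dipole, and about $29/36\simeq0.81$ times its period. For this energy ratio, (4.2) gives $0.85$ for the quadrupole but $0.49$ for the octupole, so it should not be used quantitatively at that size.

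In 3+1D, the theorem takes $a$ of order $R^{-1/2}$. The angle is then small, but the swapped charge $Q_0\propto g^{1/2}R^{3/2}$ is large, and the bound on the number of swaps has the same form as in 2+1D. The short lifetimes found in [5] for three spatial dimensions, including that of the cubic octupole, are therefore not a general property of the sextic potential.

## Appendix A: Regularity and the large $g$ limit

### A.1 Regularity of the envelope

We use the local Cauchy theory for nonlinear Schrödinger equations [19]. It relies only on Strichartz and Hölder estimates, and applies unchanged to the polynomial system (2.2). Under (3.1), the $H^1$ norm of $\psi$ is bounded by a constant depending on $R$. For $d=2$ the equation is subcritical in $H^1$, so this bound suffices to continue a smooth solution.

For $d=3$ the quintic term is critical, and we must exclude concentration. At a fixed time, let $\tilde\psi_\eta=e^{\eta\nabla^2}\tilde\psi$. By (3.1) and (3.2),

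$$
\int\left(|\nabla\tilde\psi|^2+U(|\tilde\psi|^2)\right)\le F_N+\mathcal D,\qquad \int\left(|\nabla\tilde\psi_\eta|^2+U(|\tilde\psi_\eta|^2)\right)\ge F_N-o(1).
$$

Here $o(1)$ refers to $\eta\to0$, uniformly on bounded sets of $H^1$. The heat flow does not increase the sextic integral, and it changes the quadratic and quartic integrals by $o(1)$. By Plancherel's theorem,

$$
\|\nabla(\tilde\psi-\tilde\psi_\eta)\|_2^2\le\|\nabla\tilde\psi\|_2^2-\|\nabla\tilde\psi_\eta\|_2^2\le\mathcal D+o(1).
$$

Choose $\eta=\eta(R)$ small and undo the rotation. Then $\psi$ is the sum of a function with $H^2$ norm at most $C(R)$ and a function with $H^1$ norm $O(R^{-\delta/2})$.

On a time interval of length $\ell_0$, set $|\!|\!|\psi|\!|\!|=\|\nabla\psi\|_{L^{10}_TL^{30/13}_X}$. By the above decomposition, the free evolution has norm at most $CR^{-\delta/2}+C(R)\,\ell_0^{1/10}$. The gradient of the nonlinearity is bounded in the dual Strichartz space $L^2_TL^{6/5}_X$ by

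$$
C|\!|\!|\psi|\!|\!|^5+C\,\ell_0^{2/5}\,\|\psi\|^2_{L^\infty_TH^1_X}\,|\!|\!|\psi|\!|\!| .
$$

For large $R$, the usual contraction argument thus works on an interval whose length depends only on $R$. The norm $|\!|\!|\psi|\!|\!|$ controls the $L^{10}_{T,X}$ norm, so all higher Sobolev norms stay finite. Hence $\psi$ remains smooth as long as (3.1) holds.

### A.2 Proof of the Lemma

Let $\varepsilon=1/g$, $\mathbf v=\sqrt g\,(\phi_1,\phi_2)$ and $\Lambda=(1-\varepsilon\nabla^2)^{1/2}$. Define

$$
\psi^\varepsilon=\frac{e^{it}}{\sqrt2}\left(\mathbf v+i\Lambda^{-1}\dot{\mathbf v}\right),\qquad L_\varepsilon=\frac{2(\Lambda-1)}\varepsilon .
$$

Then (2.1) is exactly equivalent to

$$
i\psi^\varepsilon_T=L_\varepsilon\psi^\varepsilon+\Lambda^{-1}\sum_{m=-2}^{3}e^{4imT/\varepsilon}\,\mathcal N_m(\psi^\varepsilon). \tag{A.1}
$$

The $\mathcal N_m$ are polynomials in $\psi^\varepsilon$ and its conjugate with no constant term, and $\mathcal N_0$ is the nonlinearity of (2.2). They are locally Lipschitz on the algebra $H^2$.

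As $\varepsilon\to0$, the operators $e^{-iTL_\varepsilon}$ and $\Lambda^{-1}$ converge strongly to $e^{iT\nabla^2}$ and $1$. The convergence is uniform for bounded $T$ and on compact subsets of $H^2$. Insert the envelope solution $\psi$ into the Duhamel form of (A.1). The $m=0$ term converges to the Duhamel term of (2.2). The other terms tend to zero uniformly, by the Riemann–Lebesgue lemma for continuous $H^2$-valued functions.

As long as $\|\psi^\varepsilon-\psi\|_{H^2}\le1$, Gronwall's inequality now gives

$$
\|\psi^\varepsilon(T)-\psi(T)\|_{H^2}\le e^{C'T_1}\left(\|\psi^\varepsilon(0)-\psi(0)\|_{H^2}+o(1)\right), \tag{A.2}
$$

where $C'$ depends on $\sup_T\|\psi\|_{H^2}$ but not on $\varepsilon$. For the data (2.3), $\psi^\varepsilon(0)\to\psi(0)$ in $H^2$. So for large $g$ the solution extends to $T_1$, and $\psi^\varepsilon\to\psi$ uniformly on $[0,T_1]$.

Finally,

$$
\mathbf v=\sqrt2\,{\rm Re}(\psi^\varepsilon e^{-it}),\qquad \dot{\mathbf v}=\sqrt2\,\Lambda\,{\rm Im}(\psi^\varepsilon e^{-it}),
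$$

and $\Lambda-1$ is $O(\varepsilon)$ as a map from $H^2$ to $L^2$. In $L^1$ we therefore have

$$
g\rho=2(v_1\dot v_2-\dot v_1v_2)\to2s,\qquad g\mathcal H=|\dot{\mathbf v}|^2+|\mathbf v|^2+O(\varepsilon)\to2n .
$$

This proves the Lemma. $\square$
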